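\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fa}{\mathfrak{a}}

\title{The Klein-Gordon Equation Including Electron Spin for a General Central Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spin-corrected Klein-Gordon (K-G) equation for the hydrogen atom is extended to general attractive central potentials. The extension is a pair of uncoupled scalar equations that keep the electrostatic potential unchanged and contain one free function. For every admissible choice of this function, the sum of the lowest $N$ K-G levels is proved to be at most the sum of the lowest $N$ Dirac levels of the same total angular momentum. For $N=1$ exactly one choice gives equality, so the Dirac ground state energy is a maximum of K-G ground state energies. For $N\ge2$ equality holds only for the Coulomb potential with the known spin term. The spinless K-G equation is shown to obey a similar inequality in potentials with no symmetry.
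\end{abstract}

\section{Introduction}
Squaring the Dirac equation in an electrostatic field gives the K-G equation together with a term that couples the spin to the field. For the Coulomb potential this term can be diagonalized, as Martin and Glauber \cite{MG} and Biedenharn \cite{Bi} showed. What remains is a scalar K-G equation with a non-integer angular momentum. Ducharme \cite{Du} reached the same equation by inserting a coupling function from Dirac theory into the radial K-G equation, and found that it has the Dirac levels. These arguments do not apply once the nucleus is extended or screened. The aim here is to prove a relation between the two spectra that holds for a general potential and has the hydrogen result as its case of equality.

The usual route to a scalar equation is to eliminate one of the two radial Dirac functions. This is exact, but it puts the energy in denominators. A Dirac system can also be related to an equation of K-G type through one of its own solutions \cite{HP}, in general at the cost of changing the electrostatic potential. The two spectra agree if a Lorentz scalar potential of equal strength is added \cite{ACM}. For purely electrostatic fields, upper bounds on Dirac levels follow from the min-max principle \cite{DES} and, for screened Coulomb potentials, from Hall's comparison theorem \cite{Ha}. Lower bounds come from Hardy-type inequalities for the ground state \cite{DELV} and from comparison with the operator $\sqrt{1-\nabla^2}+V$ \cite{FS,DGPV}. The ground state of that operator is in turn bounded below by the spinless K-G ground state \cite{MR,HL}. These last comparisons are not exact for hydrogen.

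The spinless K-G equation is treated in section 2. It is shown that adding a skew-Hermitian term to a stable K-G equation cannot lower any sum of its lowest levels. Since the spin term is of this kind, spin cannot lower these sums in an electrostatic field, whatever its shape (Theorem \ref{t1}).

In section 3, a spin correction depending on a function $\theta(r)$ is derived for central potentials. The resulting K-G levels $\epsilon_n$ and the Dirac levels $E_n$ of the same total angular momentum satisfy
\[
\epsilon_1+\dots+\epsilon_N\le E_1+\dots+E_N
\]
for every $N$ and every admissible $\theta$ (Theorem \ref{t2}). In section 4 it is proved that $E_1=\max_\theta\epsilon_1$, with a unique maximizer (Theorem \ref{t3}). A closed-form lower bound for the Hulth\'en potential is given as an example. In section 5 it is found that equality for a single $N\ge2$ forces both the Coulomb potential and the equation of \cite{Du} (Theorem \ref{t4}). Close to that case the error in each doublet sum is of second order (Theorem \ref{t5}).

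\section{The Spin-0 K-G Equation}
Units are chosen so that $\hbar=c=m_0=1$. The K-G equation for a particle of energy $E$ and potential energy $V\le0$ is
\begin{equation}\label{kg0}
-\nabla^2\psi+\psi=W^2\psi,\qquad W=E-V .
\end{equation}
It is convenient to use a weak form that also covers the equations of section 3. This is $h_E(\Phi,\psi)=0$ for all $\Phi$ in a Sobolev space $\mathcal D$, where
\begin{equation}\label{hE}
h_E(\Phi,\psi)=h_0(\Phi,\psi)+2E\ip{\Phi}{V\psi}-E^2\ip{\Phi}{\psi}.
\end{equation}
Here $\mathcal D$ is dense in $L^2$, multiplication by $V$ is bounded from $\mathcal D$ to $L^2$, and $h_0$ is Hermitian. Write $h_E[\psi]=h_E(\psi,\psi)$. The equation is called \emph{stable} if $h_0[\psi]$ is equivalent to the squared norm of $\mathcal D$. Its levels are then
\begin{equation}\label{eps}
\epsilon_n=\inf\{E>0:\ h_E\le0\text{ on some $n$-dimensional subspace of }\mathcal D\}.
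\end{equation}
The form $h_E$ decreases strictly with $E\ge0$. In both applications below, the operator it defines has essential spectrum $[1-E^2,\infty)$. By the min-max principle, the $\epsilon_n$ below $1$ are therefore the eigenvalues in $(0,1)$, in increasing order and with multiplicity, and the others equal $1$ (compare \cite{LT}).

For a pair $X=(\psi,v)$ in $\mathcal D\times L^2$, the energy and charge are the forms
\begin{equation}
\mathcal E[X]=h_0[\psi]+\|v\|^2,\qquad
\mathcal C[X]=2\,\mathrm{Re}\ip{\psi}{v}-2\ip{\psi}{V\psi}.
\end{equation}
They satisfy
\begin{equation}\label{EC}
\mathcal E[X]-E\,\mathcal C[X]=h_E[\psi]+\|v-E\psi\|^2 .
\end{equation}
Take $\mathcal E$ as the scalar product on $\mathcal D\times L^2$, and let $T$ be the bounded self-adjoint operator that represents $\mathcal C$. By eq. (\ref{EC}), $\mathcal E\le E\,\mathcal C$ on some $n$-dimensional subspace if and only if $h_E\le0$ on one. The min-max values of $T$, counted from the top, are thus $1/\epsilon_n$. The polarized form of eq. (\ref{EC}) also shows that an eigenvector of $T$ with eigenvalue $1/\epsilon$ has the form $(\psi,\epsilon\psi)$ with $h_\epsilon(\cdot,\psi)=0$.

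Now let $\fa$ be a skew-Hermitian form on $\mathcal D$. Suppose that $\psi_1,\dots,\psi_N\in\mathcal D$ and $E_1,\dots,E_N>0$ satisfy
\begin{equation}\label{skew}
h_{E_i}(\Phi,\psi_i)+\fa(\Phi,\psi_i)=0\qquad\text{for all }\Phi\in\mathcal D,
\end{equation}
and that the $\psi_i$ belonging to any one energy are linearly independent. Put $X_i=(\psi_i,E_i\psi_i)$ and $\Lambda=\mathrm{diag}(E_1,\dots,E_N)$.

The $X_i$ are linearly independent. Indeed, if $\sum x_iX_i=0$, then summing eq. (\ref{skew}) with coefficients $x_i$ gives $\sum x_iE_i^2\psi_i=0$, so that $\sum x_iE_iX_i=0$. The space of such relations is thus invariant under $\Lambda$. If it were nonzero it would contain an eigenvector of $\Lambda$, which is a relation among functions of a single energy.

Introduce the matrices $\mathsf A_{ij}=\fa(\psi_i,\psi_j)$ and
\begin{align}
\mathsf E_{ij}&=\mathcal E(X_i,X_j)=h_0(\psi_i,\psi_j)+E_iE_j\ip{\psi_i}{\psi_j},\\
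\mathsf C_{ij}&=\mathcal C(X_i,X_j)=(E_i+E_j)\ip{\psi_i}{\psi_j}-2\ip{\psi_i}{V\psi_j}.
\end{align}
Eq. (\ref{skew}) gives
\begin{equation}\label{key}
\mathsf C\Lambda=\mathsf E+\mathsf A .
\end{equation}
The Hermitian part of this is $\mathsf C\Lambda+\Lambda\mathsf C=2\mathsf E$. Since $\mathsf E$ is positive definite, so is
\begin{equation}
\mathsf C=2\int_0^\infty e^{-s\Lambda}\,\mathsf E\,e^{-s\Lambda}\,ds .
\end{equation}
Let $0<\mu_1\le\dots\le\mu_N$ be the eigenvalues of $\mathsf C^{-1}\mathsf E$. Their reciprocals are the Rayleigh-Ritz values of $T$ on the span $\mathcal X$ of the $X_i$, so $\epsilon_n\le\mu_n$. The trace of $\mathsf C^{-1}\mathsf A$ has zero real part, so eq. (\ref{key}) leads to
\begin{equation}\label{sum}
\sum_{n=1}^N\epsilon_n\le\sum_{n=1}^N\mu_n=\mathrm{tr}\,\mathsf C^{-1}\mathsf E=\sum_{n=1}^NE_n .
\end{equation}

Suppose equality holds, so that $\epsilon_n=\mu_n$ for all $n\le N$. The first Ritz vector then attains the top of the spectrum of $T$ and is an eigenvector. Repeating the argument in its orthogonal complement shows that $\mathcal X$ has a basis of eigenvectors $(\Phi_n,\epsilon_n\Phi_n)$. The form $\mathcal C$ is positive definite on $\mathcal X$ and vanishes on pairs $(0,v)$, so the $\Phi_n$ are linearly independent. Expanding $X_i=\sum x_n(\Phi_n,\epsilon_n\Phi_n)$ and comparing components gives $x_n(\epsilon_n-E_i)=0$. Hence $h_{E_i}(\cdot,\psi_i)=0$. This proves the following.

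\begin{lemma}\label{l1}
For a stable K-G equation and solutions of eq. (\ref{skew}) as above, $\sum_{n\le N}\epsilon_n\le\sum_{n\le N}E_n$. If equality holds, then $h_{E_i}(\cdot,\psi_i)=0$ and $\fa(\cdot,\psi_i)=0$ for every $i$.
\end{lemma}

This is a version for quadratic eigenvalue problems of Fan's comparison of a matrix with its Hermitian part \cite{Fa}. The step $\epsilon_n\le\mu_n$ is familiar from trace minimization for matrix pencils \cite{KV}.

For a first application, let $V\le0$ be any function on $\mathbb R^3$ that tends to zero at infinity and satisfies
\begin{equation}\label{rel}
\|V\psi\|^2\le a\left(\|\nabla\psi\|^2+\|\psi\|^2\right)
\end{equation}
on $H^1$ for some $a<1$. By Hardy's inequality this includes any arrangement of nuclei with total coupling below $\frac12$. Eq. (\ref{kg0}) is then stable, and the Dirac operator is self-adjoint on $H^1$. In the chiral representation the Dirac equation reads
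\begin{equation}
(W-\sigma\cdot p)\psi=\chi,\qquad (W+\sigma\cdot p)\chi=\psi ,
\end{equation}
where $p=-i\nabla$ and $\psi,\chi$ have two components each. It follows that $\ip{\Phi}{\psi}=\ip{(W+\sigma\cdot p)\Phi}{(W-\sigma\cdot p)\psi}$. This is eq. (\ref{skew}) on $\mathcal D=H^1(\mathbb R^3;\mathbb C^2)$, with $h_E$ the form of eq. (\ref{kg0}) and
\begin{equation}
\fa(\Phi,\psi)=\ip{\sigma\cdot p\,\Phi}{V\psi}-\ip{V\Phi}{\sigma\cdot p\,\psi}.
\end{equation}
At a given energy $\psi$ determines $\chi$, so independent Dirac states have independent $\psi$. Each scalar K-G level occurs twice on $\mathcal D$. Lemma \ref{l1} therefore gives the first result.

\begin{theorem}\label{t1}
Let $V\le0$ vanish at infinity and satisfy (\ref{rel}). List the Dirac eigenvalues $E_n$ in $(0,1)$ in increasing order with multiplicity, and list the levels $\epsilon_n$ of eq. (\ref{kg0}) with their multiplicities doubled. Then $\sum_{n\le N}\epsilon_n\le\sum_{n\le N}E_n$ whenever $E_N$ exists.
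\end{theorem}

The sums cannot be replaced by individual levels. For $V=-\alpha/r$ with $0<\alpha<\frac12$, the fifth level has the form $(1+\alpha^2/\nu^2)^{-1/2}$ in both lists. Its K-G value has $\nu=\frac12+\sqrt{\frac94-\alpha^2}$ and its Dirac value has $\nu=1+\sqrt{1-\alpha^2}$, so $\epsilon_5>E_5$.

\section{The Spin-$\frac12$ K-G Equation}
Fix the total angular momentum $j$ and put $k=j+\frac12$. From now on $V(r)$ is continuously differentiable for $r>0$, and
\begin{equation}\label{hyp}
V\le0,\quad V(\infty)=0,\quad \sup_{r>0}|r^2V'|<k,\quad
\limsup_{r\to0}r|V|<\sqrt{k^2-\tfrac14}.
\end{equation}
Integration shows that $\sup r|V|<k$ also. By Gauss's law, $r^2V'$ measures the charge within radius $r$. These conditions therefore cover, for every $j$, point nuclei of charge up to 118 and extended nuclei of charge up to 137, with or without screening.

The radial Dirac equations for $\kappa=\pm k$ are
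\begin{equation}
G'+\frac\kappa rG=(1+W)F,\qquad F'-\frac\kappa rF=(1-W)G .
\end{equation}
Let $E_1\le E_2\le\dots$ be the energies in $(0,1)$ with a square-integrable solution, both signs of $\kappa$ being listed together. They can accumulate only at $1$ \cite{Th}. Put $Y=(G,F)^T$ and $\tau=1$ for $\kappa=-k$, and put $Y=(F,-G)^T$ and $\tau=-1$ for $\kappa=k$. In both cases
\begin{equation}\label{dirac}
Y'=\left(\tau\sigma_1+WJ+\frac kr\sigma_3\right)Y,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
In Pr\"ufer variables, $Y=R(\cos\frac\varphi2,-\sin\frac\varphi2)^T$, this becomes
\begin{equation}\label{pruefer}
\frac{\varphi'}2=W-\frac kr\sin\varphi-\tau\cos\varphi,\qquad
\frac{R'}R=\frac kr\cos\varphi-\tau\sin\varphi .
\end{equation}

The behaviour at the origin is needed first. By (\ref{hyp}) there are $\beta\in(0,\frac\pi2)$ and $r_0,\delta_0>0$ such that
\begin{equation}\label{beta}
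k\cos\beta>\tfrac12,\qquad r|W|+r\le k\sin\beta-\delta_0
\end{equation}
for $r\le r_0$ and $0\le E\le1$. For these $r$, $\varphi'\le-2\delta_0/r$ when $\sin\varphi\ge\sin\beta$, and $\varphi'\ge2\delta_0/r$ when $\sin\varphi\le-\sin\beta$. Working modulo $2\pi$, there are two possibilities.

Either $|\varphi|\le\beta$ throughout $(0,r_0]$, in which case $R=O(r^{k\cos\beta})$. Otherwise $\varphi$ enters the sector $|\varphi-\pi|\le\beta$ as $r$ decreases and stays there. Then $R$ is at least a constant times $r^{-k\cos\beta}$ and is not square-integrable.

A solution of the first kind exists. It is a limit of solutions with $\varphi(r_n)=0$, $r_n\to0$, which stay in $|\varphi|\le\beta$ on $[r_n,r_0]$. It is unique up to a factor, since the Wronskian of two such solutions is constant and tends to zero. Its angle will be called $\varphi_L$. By uniqueness and compactness, $\varphi_L(r)$ is continuous in $E$.

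Every bound state is of the first kind, so $Y/r$ and $Y'$ are square-integrable. It thus belongs to
\[
\mathcal D=H^1_0(0,\infty)\times H^1_0(0,\infty).
\]
Two bound states of equal energy and opposite $\tau$ are linearly independent, since otherwise eq. (\ref{dirac}) would give $\sigma_1Y=0$.

The matrices $\sigma_1$, $\sigma_3$ and $J$ anticommute. Differentiating eq. (\ref{dirac}) therefore gives
\begin{equation}\label{squared}
-Y''+\left[1-W^2+\frac{k^2}{r^2}-\frac k{r^2}\sigma_3-V'J\right]Y=0 ,
\end{equation}
from which $\tau$ has disappeared. The transformation of \cite{MG,Bi} multiplies $Y$ by a constant matrix. Here the matrix is allowed to depend on $r$. Let $\theta$ be a bounded real $C^2$ function with $|\theta'|\le C(1+1/r)$ and $\theta'(\infty)=0$, and put
\begin{equation}
Z=\begin{pmatrix}u\\w\end{pmatrix}=SY,\qquad S=\exp\left(\tfrac12\theta\sigma_1\right).
\end{equation}
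Hardy's inequality shows that $S$ maps $\mathcal D$ onto itself. The identities
\begin{gather}
S\sigma_3S^{-1}=\sigma_3\cosh\theta-J\sinh\theta,\qquad
SJS^{-1}=J\cosh\theta-\sigma_3\sinh\theta,\nonumber\\
S\,\partial_r\,S^{-1}=\partial_r-\tfrac12\theta'\sigma_1
\end{gather}
turn eq. (\ref{squared}) into
\begin{equation}\label{trans}
-Z''+\left[1-W^2+\begin{pmatrix}U_-&0\\0&U_+\end{pmatrix}\right]Z+\mathcal AZ=0 ,
\end{equation}
where
\begin{equation}\label{U}
U_\pm=\frac{k^2}{r^2}\pm\left(\frac{k\cosh\theta}{r^2}-V'\sinh\theta\right)-\frac{\theta'^2}4
\end{equation}
and
\begin{equation}\label{A}
\mathcal A=\sigma_1\left(\theta'\partial_r+\tfrac12\theta''\right)+qJ,\qquad
q=\frac{k\sinh\theta}{r^2}-V'\cosh\theta .
\end{equation}
Omitting $\mathcal A$ leaves the two scalar equations
\begin{equation}\label{kg1}
-u''+\left[1-(E-V)^2+U_\pm\right]u=0,\qquad u\in H^1_0(0,\infty).
\end{equation}
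These are the spin-$\frac12$ K-G equations for a general central potential. The spin terms $U_\pm$ do not depend on $E$. For $\theta=0$ they reduce to the centrifugal terms for $l=j\pm\frac12$.

Let $h_E^\pm$ be the quadratic forms of eqs. (\ref{kg1}), and let $h_E[Z]=h_E^-[u]+h_E^+[w]$. The bound $|r^2V'|<k$ gives
\begin{equation}\label{order}
U_+(r)>U_-(r)\qquad\text{for all }r>0 .
\end{equation}
The function $\theta$ is called \emph{admissible} if $h_0^-[u]\ge c_0(\|u'\|^2+\|u\|^2)$ for some $c_0>0$. By (\ref{order}), $h_E$ is then stable. Hardy's inequality shows that the condition
\begin{equation}\label{hardy}
\inf_{r>0}\,r^2(U_--V^2)>-\tfrac14
\end{equation}
is sufficient, and section 4 shows that admissible functions always exist. Let $\epsilon_n(\theta)$ denote the levels (\ref{eps}), that is, the levels of the two equations (\ref{kg1}) listed together.

The omitted operator has the form
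\begin{equation}
\fa(\Phi,Z)=\int_0^\infty\left[\tfrac12\theta'\left(\Phi\cdot\sigma_1Z'-\Phi'\cdot\sigma_1Z\right)+q\,\Phi\cdot JZ\right]dr ,
\end{equation}
which is skew-symmetric. Both $\fa$ and $h_E$ are bounded on $\mathcal D$ by Hardy's inequality. Eq. (\ref{trans}) thus implies eq. (\ref{skew}) for every Dirac bound state, first for compactly supported $\Phi$ and then by density. Lemma \ref{l1} now gives the main inequality.

\begin{theorem}\label{t2}
Let $V$ satisfy (\ref{hyp}) and let $\theta$ be admissible. Whenever $E_N$ exists,
\begin{equation}\label{main}
\epsilon_1(\theta)+\dots+\epsilon_N(\theta)\le E_1+\dots+E_N .
\end{equation}
\end{theorem}

\section{The Ground State}
The inequality (\ref{main}) will now be shown to be attained for $N=1$ in every potential that has a bound state. The argument uses a criterion for admissibility based on factorization.

Let $E>0$, and let $b$ be a continuous function with $|b|\le C(1+1/r)$ and $rb\ge b_0>\frac12$ near the origin. Suppose that
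\begin{equation}\label{fact}
h_E^-[u]\ge\|u'-bu\|^2\qquad\text{for all }u\in H_0^1 .
\end{equation}
Since $V\le0$, eq. (\ref{hE}) gives $h_0^-[u]\ge\|u'-bu\|^2+E^2\|u\|^2$. Take a smooth cutoff $0\le\zeta\le1$ that equals $1$ near the origin and is supported in a bounded interval where $rb\ge b_0$. Integration by parts gives
\begin{equation}
\int_0^\infty\zeta\left(rb-\tfrac12\right)\frac{u^2}{r^2}\,dr
=-\int_0^\infty\zeta\,(u'-bu)\frac ur\,dr-\int_0^\infty\frac{\zeta'u^2}{2r}\,dr .
\end{equation}
By the Schwarz inequality, $\|u/r\|\le C(\|u'-bu\|+\|u\|)$, and the same bound follows for $\|u'\|$. Thus $\theta$ is admissible. Also $h_E\ge0$ by (\ref{order}), and $h_E$ decreases strictly with $E$. This proves the following.

\begin{lemma}\label{l2}
Under the condition (\ref{fact}), $\theta$ is admissible and $\epsilon_1(\theta)\ge E$.
\end{lemma}

Take $\tau=1$ and $0\le E<1$ in eq. (\ref{pruefer}). At large $r$, $\varphi'=2(E-\cos\varphi)+o(1)$. Every solution therefore tends to $\pm\arccos E$ modulo $2\pi$, and $R$ decays for the upper sign and grows for the lower. For large $r$, a small interval around $\arccos E$ is invariant as $r$ decreases. The argument used at the origin then gives a unique solution $\varphi_R$ with limit $\arccos E$, continuous in $E$. Distinct solutions do not cross, and $\varphi_L=\varphi_R$ means that $E$ is an eigenvalue.

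At $E=0$, choose $\varphi_0\in(\beta,\frac\pi2)$ with $k\sin\varphi_0>\sup r|V|$. Then $\varphi'<0$ wherever $\varphi=\varphi_0$, so $\varphi_L<\varphi_0$ for all $r$. Since $\varphi_R\to\frac\pi2$, it follows that $\varphi_L<\varphi_R$. Now fix $E\in(0,1)$ such that there is no Dirac level in $(0,E)$. Continuity in the energy gives
\begin{equation}\label{LR}
\varphi_L\le\varphi_R .
\end{equation}

The next step is to show that $|\varphi_L|<\frac\pi2$. On the line $\varphi=-\frac\pi2$ the slope is $2(W+k/r)>0$, so this line is never reached. On the line $\varphi=\frac\pi2$ the slope is $2f/r$, where $f=rW-k$. The function $f$ is negative near the origin, tends to $+\infty$ and satisfies
\begin{equation}
rf'=f+k-r^2V'>f .
\end{equation}
It therefore has a single zero $r_*$. Suppose that $\varphi_L$ first reaches $\frac\pi2$ at $r_1$, so that $r_1\ge r_*$. If $r_1=r_*$, then $\varphi_L'=0$ and $\varphi_L''=2(k-r^2V')/r^2>0$ there. This would be a strict minimum, which is impossible. If $r_1>r_*$, then $\varphi_L>\frac\pi2$ for all larger $r$, contrary to (\ref{LR}).

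Hence $|\varphi_L|<\frac\pi2$. Moreover $|\varphi_L|\le\beta$ near the origin and $|\varphi_L|\to\arccos E<\frac\pi2$ at infinity. The relation
\begin{equation}\label{thetaE}
\tanh\theta=\sin\varphi_L
\end{equation}
thus defines a bounded function $\theta$. Eq. (\ref{pruefer}) becomes
\begin{equation}\label{ric}
1+\frac{\theta'}2=W\cosh\theta-\frac kr\sinh\theta ,
\end{equation}
which shows that $\theta$ is $C^2$, that $|\theta'|\le C(1+1/r)$ and that $\theta'(\infty)=0$. Put
\begin{equation}
b=\frac kr\cosh\theta-W\sinh\theta .
\end{equation}
Eq. (\ref{ric}) gives
\begin{align}
b^2&=\frac{k^2}{r^2}-W^2+\left(1+\frac{\theta'}2\right)^2,\label{b2}\\
b'&=-\frac{k\cosh\theta}{r^2}+V'\sinh\theta-\theta'\left(1+\frac{\theta'}2\right).
\end{align}
Adding these yields $b^2+b'=1-W^2+U_-$, so that
\begin{equation}\label{square}
h_E^-[u]=\|u'-bu\|^2 .
\end{equation}
Near the origin $b>0$, and eqs. (\ref{beta}) and (\ref{b2}) give $rb\ge k\cos\beta>\frac12$. By Lemma \ref{l2}, $\theta$ is admissible and $\epsilon_1(\theta)\ge E$. If $E_1$ exists, the choice $E=E_1$ gives a function $\theta_*$, and Theorem \ref{t2} shows that $\epsilon_1(\theta_*)=E_1$.

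To settle uniqueness, let $\theta$ be any admissible function with $\epsilon_1(\theta)=E_1$, and let $Y$ be any Dirac state of energy $E_1$. Then $h_{E_1}\ge0$, while $h_{E_1}[Z]=-\fa(Z,Z)=0$. By (\ref{order}) this forces $w=0$, that is,
\begin{equation}\label{w0}
Y_1\sinh\tfrac12\theta+Y_2\cosh\tfrac12\theta=0 .
\end{equation}
Since $Y$ never vanishes, eq. (\ref{w0}) determines $\theta$, and so $\theta=\theta_*$. It also shows that $Y$ has the angle $\varphi_L$ of eq. (\ref{thetaE}). As $\cos\varphi_L\ne0$, this angle cannot solve eq. (\ref{pruefer}) with $\tau=-1$. The level $E_1$ thus belongs to $\kappa=-k$ alone.

\begin{theorem}\label{t3}
Let $V$ satisfy (\ref{hyp}) and have a Dirac level. Then $E_1$ is simple, belongs to $\kappa=-k$, and satisfies
\begin{equation}
E_1=\max_{\theta\ \mathrm{admissible}}\epsilon_1(\theta).
\end{equation}
The maximum is attained only at $\tanh\frac12\theta=-F/G$, where $(G,F)$ is the corresponding Dirac state.
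\end{theorem}

A maximum over auxiliary functions is familiar from the Donsker-Varadhan formula for principal eigenvalues \cite{DV}. In the present case each admissible trial function gives a lower bound, and no Dirac solution has to be known.

As an example take $k=1$ and the Hulth\'en potential
\begin{equation}
V=-\alpha y,\qquad y=\frac{\delta}{e^{\delta r}-1},\qquad 0<\alpha<\frac{\sqrt3}2,\quad\delta>0 .
\end{equation}
Here $-y'=y^2+\delta y=\delta^2/(4\sinh^2\frac12\delta r)$. The series $\sinh^{-2}x=\sum_{n\in\mathbb Z}(x+i\pi n)^{-2}$ gives $\sinh^{-2}x\ge x^{-2}-\frac13$, and hence
\begin{equation}\label{GA}
y^2+\delta y\le\frac1{r^2}\le y^2+\delta y+\frac{\delta^2}{12}.
\end{equation}
This is the approximation of Greene and Aldrich \cite{GA}, used here as an inequality. Its first half shows that (\ref{hyp}) holds. Choose $\tanh\theta=\alpha$, and put $\gamma=\sqrt{1-\alpha^2}$ and $d=(1-\gamma)\delta^2/(12\gamma)$. The second half gives $U_-\ge(1-\gamma)(y^2+\delta y)-d$, so that
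\begin{equation}
1-W^2+U_-\ge\gamma(\gamma-1)y^2+\left[(1-\gamma)\delta-2E\alpha\right]y+1-E^2-d .
\end{equation}
The right side equals $b^2+b'$ with $b=\gamma y-\xi$, provided that $2\gamma\xi=2E\alpha-\delta$ and $\xi^2=1-E^2-d$. Solving for $E$, and applying Lemma \ref{l2} and Theorem \ref{t2}, leads to
\begin{equation}\label{hulthen}
E_1\ge\frac{\alpha\delta}2+\gamma\sqrt{1-\frac{(1+2\gamma)\,\delta^2}{12\gamma}}
\end{equation}
whenever $E_1$ exists and the root is real.

For small $\delta$ the bound is $\gamma+\frac12\alpha\delta-\frac1{24}(1+2\gamma)\delta^2+O(\delta^4)$. First-order perturbation theory about the Coulomb ground state, for which $\langle r\rangle=(1+2\gamma)/(2\alpha)$, gives the same three terms. When $\alpha$ and $\delta$ are both small the bound reduces to $1-\frac12(\alpha-\frac12\delta)^2$, the exact nonrelativistic level.

\section{The Hydrogen Atom}
Consider now
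\begin{equation}\label{coul}
V=-\frac\alpha r,\qquad \tanh\theta=\frac\alpha k,\qquad 0<\alpha<\sqrt{k^2-\tfrac14},
\end{equation}
and put $\gamma=\sqrt{k^2-\alpha^2}$. Then $\mathcal A=0$ and $U_\pm-V^2=\gamma(\gamma\pm1)/r^2$, so $\theta$ is admissible by (\ref{hardy}). Eqs. (\ref{kg1}) become
\begin{equation}\label{duch}
u''+\left[E^2-1+\frac{2E\alpha}r+\frac{\eta(1-\eta)}{r^2}\right]u=0,\qquad \eta=1\pm\gamma .
\end{equation}
This is the equation of \cite{Du} for the radial function $u/r$, and $\eta$ is its coupling function. The levels are
\begin{equation}
E=\left[1+\frac{\alpha^2}{(n_r+\gamma)^2}\right]^{-1/2},
\end{equation}
with $n_r=0,1,2,\dots$ for the lower sign and $n_r=1,2,\dots$ for the upper. These are the Dirac levels with their multiplicities \cite{Th}, so equality holds in (\ref{main}) for every $N$.

Conversely, suppose that equality holds in (\ref{main}) for some $V$, some admissible $\theta$ and a single $N\ge2$. Let $Z_i=(u_i,w_i)^T$, $i=1,2$, belong to the two lowest Dirac levels. Theorem \ref{t3} gives $E_1<E_2$. By Lemma \ref{l1}, each $u_i$ solves eq. (\ref{kg1}) with the lower sign and energy $E_i$, and $\mathcal AZ_i=0$. The second component of the last equation is
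\begin{equation}\label{first}
\theta'u_i'+\left(\tfrac12\theta''-q\right)u_i=0 .
\end{equation}
Near the origin $u_i^2-w_i^2=R^2\cos\varphi>0$. Thus neither $u_i$ vanishes identically, and by eq. (\ref{kg1}) their zeros are isolated.

If $\theta'\ne0$ on an interval, eq. (\ref{first}) makes $u_1$ and $u_2$ proportional there. Eq. (\ref{kg1}) then gives $(E_1-V)^2=(E_2-V)^2$, which is impossible because $V\le0<E_1<E_2$. Hence $\theta$ is constant, and eq. (\ref{first}) reduces to $q=0$. This says that $r^2V'=k\tanh\theta$, so $V=-\alpha/r$ with $\alpha=k\tanh\theta$. The range of $\alpha$ in (\ref{coul}) follows from (\ref{hyp}) and the existence of bound states.

\begin{theorem}\label{t4}
Under the assumptions of Theorem \ref{t2}, equality holds in (\ref{main}) for some $N\ge2$ if and only if $V$ and $\theta$ are given by (\ref{coul}). In that case $\epsilon_n=E_n$ for all $n$.
\end{theorem}

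The inequality also controls the error close to this case. Let
\begin{equation}\label{pert}
V=-\frac\alpha r+\lambda V_1(r),\qquad\tanh\theta=\frac\alpha k,\qquad 0<\alpha<\frac{\sqrt3}2,
\end{equation}
where $V_1$ is $C^1$, $V_1(\infty)=0$ and $r^2V_1'$ is bounded. Then $|V_1|\le C/r$, and both (\ref{hyp}) and (\ref{hardy}) hold for small $\lambda$ of either sign.

At $\lambda=0$ the Dirac operator is self-adjoint on $H^1$ \cite{Th}, and $V_1$ is relatively bounded by Hardy's inequality. The forms $\mathcal E$ and $\mathcal C$ depend polynomially on $\lambda$. Each unperturbed level is isolated, and is simple within its own value of $\kappa$ or its own equation (\ref{kg1}). The lowest $2n+1$ levels consist of the ground state and $n$ complete doublets. By analytic perturbation theory \cite{Ka}, the difference
\begin{equation}
D_n(\lambda)=\sum_{i=1}^{2n+1}\left(E_i-\epsilon_i\right)
\end{equation}
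is therefore analytic near $\lambda=0$. It vanishes at $\lambda=0$, and it is nonnegative on both sides by Theorem \ref{t2}. Hence $D_n=O(\lambda^2)$. Subtracting consecutive values of $D_n$ gives the last result.

\begin{theorem}\label{t5}
For the potentials (\ref{pert}), $E_1=\epsilon_1+O(\lambda^2)$, and for each fixed $n\ge1$
\begin{equation}
E_{2n}+E_{2n+1}=\epsilon_{2n}+\epsilon_{2n+1}+O(\lambda^2).
\end{equation}
\end{theorem}

The scalar equations thus give the first-order shift of the centre of every doublet exactly, to all orders in $\alpha$.

\section{Concluding Remarks}
The agreement between the spin-corrected K-G equation and the Dirac equation for hydrogen is the case of equality in a general inequality. For every central potential satisfying (\ref{hyp}), the scalar equations (\ref{kg1}) bound all sums of the lowest Dirac levels from below, and one choice of the spin term reproduces the lowest level of each $j$ exactly. Within this family of equations, the two lowest levels can both be reproduced only in the Coulomb field.

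Two cases are not covered. Point nuclei with $\sqrt{k^2-\frac14}\le\alpha<k$ have Dirac states outside $H^1_0$ and would need a different boundary condition in eq. (\ref{kg1}). For potentials without spherical symmetry, only the spinless bound of Theorem \ref{t1} has been proved.

\end{document}
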